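\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FD}{\textsc{Fair $k$-Division Under Conflicts}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\title{Fair allocation with conflict graphs by a single recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to a fixed number of agents, where each agent must receive an independent set of a conflict graph and the smallest total profit is to be maximized.
Chiarelli, Krnc, Milani\v{c}, Pferschy, Piva\v{c}, and Schauer proved that this problem is strongly NP-hard on bipartite graphs and their line graphs, and that it has pseudo-polynomial algorithms and fully polynomial time approximation schemes (FPTAS) on cocomparability graphs, biconvex bipartite graphs, chordal graphs, and graphs of bounded treewidth.
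We give a simpler proof of this classification.
One recurrence covers all four tractable classes, and each class needs only a short count of neighborhoods.
All four running time bounds improve.
The approximation schemes follow by rounding the input, and the hardness for line graphs follows directly from \textsc{3-Dimensional Matching}.
\end{abstract}

\section{Introduction}

A natural way to divide indivisible items fairly is to make the worst-off agent as well off as possible.
In many applications some pairs of items must not go to the same agent, such as two jobs that overlap in time.
These pairs form the edges of a \emph{conflict graph}.
Chiarelli et al.~\cite{CKM} introduced the resulting problem and determined its complexity on several graph classes, with a separate argument for each.
In this paper we show that their tractable cases have a common cause.
If the items are processed in a suitable order, then the items already given to an agent can restrict that agent's later choices in only a few different ways.

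\subsection{Problem definitions}

Throughout, the number $k\ge 1$ of agents is a constant.
The items are the $n$ vertices of a graph $G=(V,E)$.
Agent $j$ has a profit function $p_j$ from $V$ to the nonnegative integers, and $p_j(X)=\sum_{v\in X}p_j(v)$.
We put $Q=\max_j p_j(V)$ and use the terminology of~\cite{CKM}.

\begin{definition}
Pairwise disjoint independent sets $X_1,\dots,X_k$ of $G$ form a \emph{partial $k$-coloring} $(X_1,\dots,X_k)$.
Its \emph{profit profile} is the vector $(p_1(X_1),\dots,p_k(X_k))$, and its \emph{satisfaction level} is the smallest entry of this vector.
\end{definition}

\noindent\FD\\
\textbf{Input:} A graph $G$ and profit functions $p_1,\dots,p_k$ on its vertices.\\
\textbf{Task:} Find a partial $k$-coloring whose satisfaction level is as large as possible.

\medskip
The decision version asks whether a given level $q$ can be reached. It clearly belongs to NP.

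\subsection{Our goal and contributions}

Our goal is a short and self-contained proof of the main result of~\cite{CKM}, by which we mean the classification announced in its abstract. It has three parts.
\begin{enumerate}
\item For every $k\ge2$, the decision version is strongly NP-complete on bipartite graphs and on line graphs of bipartite graphs (Theorems~\ref{thm:bip} and~\ref{thm:line}).
\item For every $k\ge1$, the problem is solvable in pseudo-polynomial time on the four classes in Table~\ref{tab}, within the bounds listed there (Theorems~\ref{thm:cocomp}, \ref{thm:convex}, \ref{thm:chordal}, and~\ref{thm:tw}).
\item For every $k\ge1$, it has an FPTAS on each of these four classes (Theorem~\ref{thm:fptas}).
\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Conflict graph & Bound in~\cite{CKM} & This paper\\
\hline
cocomparability & $\Oh(n^{k+2}R)$ & $\Oh(n^{k+1}(n+R))$\\
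biconvex bipartite, $c$ components & $\Oh(n^{3k+2}R+(c-1)R^2)$ & $\Oh(n^{k+1}(n+R))$\\
chordal & $\Oh(n^{k+2}R^2)$ & $\Oh(n^{k+1}(n+R^2))$\\
bounded treewidth & $\Oh(n^2(n+R^2))$ & $\Oh(n(n+R^2))$\\
\hline
\end{tabular}
\caption{Running times, with $R=(Q+1)^k$. Our second bound holds for all convex bipartite graphs.}
\label{tab}
\end{table}

The main simplification is in the second part, where a single recurrence (Lemma~\ref{lem:dp}) replaces all the algorithms of~\cite{CKM}.
We need no nice tree decompositions with their four node types, no structure theorem for biconvex graphs, no guessing of extreme vertices, and no separate merging of components.
In the third part we round the input once per run, instead of following rounding errors through the steps of each dynamic program.
In the first part, a gadget with five edges removes the dependence on a hardness theorem of P\'alv\"olgyi~\cite{Pal}.
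The reduction for bipartite graphs is essentially that of~\cite{CKM}, with simpler profits, and is included to make the proof complete.

No result of~\cite{CKM} is used.
We rely only on the NP-completeness of \textsc{Clique} and \textsc{3-Dimensional Matching}~\cite{Karp} and on textbook procedures for finding a vertex ordering or a tree decomposition, each stated where it is needed.

\subsection{Overview of related work}

The closest work after~\cite{CKM} is that of Chiarelli, Krnc, Milani\v{c}, Pferschy, and Schauer~\cite{CKM2}.
They give three further dynamic programs, for convex bipartite graphs, for bounded clique-width, and for bounded tree-independence number.
The first of these has several layers of guessing and takes time $\Oh(n^{3k+1}(Q+1)^{2k})$ on connected graphs.
They also point to thinness (see~\cite{BdE}) as another route to convex bipartite graphs, and to mim-width as a possible generalization.

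The idea of remembering only the neighborhood of a partial solution across a cut is due to Bui-Xuan, Telle, and Vatshelle~\cite{BTV}.
Razgon~\cite{Raz} counted the neighborhoods of independent sets along a vertex ordering, and we borrow his word \emph{trace}.
Bergougnoux, Korhonen, and Razgon~\cite{BKR} used such counts to solve \textsc{Independent Set} on a common generalization of chordal graphs and graphs of bounded mim-width.
Hoang~\cite[Section~3.3]{Hoang} uses these neighborhoods as the states of a dynamic program for one independent set on a rooted forest.
Lemma~\ref{lem:dp} is the analogue of that program for $k$ agents and profit profiles.

The orderings we use are also known.
The role of an agent's last vertex in a cocomparability ordering was observed in~\cite{CKM}, sorting a convex graph by last neighbors appears in~\cite{CKM2}, and the tree in Lemma~\ref{lem:tree} is the elimination tree of sparse matrix factorization~\cite{Liu}.
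Scaling of profits goes back to Ibarra and Kim~\cite{IK}.
Our reduction for line graphs is in the spirit of Frieze's hardness proof for disjoint perfect matchings~\cite{Frieze}.
The contribution here is to combine these ideas so that one short argument gives all the positive results of~\cite{CKM}.

\subsection{Definitions and notation}

Graphs are finite, simple, and nonempty.
We write $N(v)$ for the neighborhood of $v$ in $G$, $N(I)=\bigcup_{v\in I}N(v)$, and $G[X]$ for the subgraph induced by $X$.
The $j$-th unit vector of $\mathbb{Z}^k$ is $\mathbf{e}_j$.
For sets of vectors, $P+P'=\{\mathbf{x}+\mathbf{y}:\mathbf{x}\in P,\ \mathbf{y}\in P'\}$, and a sum of no sets is $\{\mathbf{0}\}$.
As in~\cite{CKM}, arithmetic operations have unit cost, and hidden constants may depend on $k$ and on the treewidth bound.

\section{Hardness results}

All numbers in the two reductions below are polynomially bounded, so both prove strong NP-completeness.

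\subsection{Bipartite graphs}

\begin{theorem}\label{thm:bip}
Let $k\ge2$. On bipartite graphs, the decision version of \FD{} is strongly NP-complete, even if all agents have the same profit function.
\end{theorem}

\begin{proof}
Let $H=(U,F)$ and $\ell$ be an instance of \textsc{Clique}, and put $r=|U|$, $m=|F|$, and $b=\binom{\ell}{2}$.
We may assume $4\le\ell\le r$ and $b\le m$.
The graph $G$ has vertex set $U\cup F\cup\{x_1,\dots,x_k\}$.
Each $u\in U$ is joined to $x_2$ and to the members of $F$ incident with $u$.
There are no other edges, so $G$ is bipartite.
Let $q=r+m+1$. The common profit function $p$ equals $1$ on $U\cup F$, and
\[
p(x_1)=q-(r-\ell+b),\qquad p(x_2)=q-(m-b),\qquad p(x_j)=q\quad(j\ge3).
\]
If $H$ has a clique $K$ of size $\ell$ with edge set $F_K$, then level $q$ is reached by $X_1=\{x_1\}\cup F_K\cup(U\setminus K)$, $X_2=\{x_2\}\cup(F\setminus F_K)$, and $X_j=\{x_j\}$ for $j\ge3$.

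Conversely, let $(X_1,\dots,X_k)$ reach level $q$.
Since $p(U\cup F)<q$, each of the $k$ sets contains one of $x_1,\dots,x_k$, and hence exactly one.
Renumber the sets so that $x_j\in X_j$.
Then $X_2$ avoids $U$ and must contain at least $m-b$ members of $F$, so $f=|X_1\cap F|$ is at most $b$.
Let $K=U\setminus X_1$ and $s=|K|$.
As $X_1$ is independent, the $f$ edges in $X_1\cap F$ have both ends in $K$.
Together with $p(X_1)\ge q$, this gives
\[
\tbinom{s}{2}-s\;\ge\; f-s\;\ge\;\tbinom{\ell}{2}-\ell .
\]
Since $\ell\ge4$, the outer terms force $s\ge\ell$.
The second inequality then gives $f\ge b+(s-\ell)$, so $s=\ell$ and $f=b$.
Thus $K$ is a clique of size $\ell$.
\end{proof}

\subsection{Line graphs of bipartite graphs}

A partial $k$-coloring of the line graph of $H$ is a sequence of $k$ pairwise disjoint matchings of $H$.
A matching contains at most two edges of a three-edge path, and it contains two only if it contains both end edges.

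\begin{theorem}\label{thm:line}
Let $k\ge2$. On line graphs of bipartite graphs, the decision version of \FD{} is strongly NP-complete, even if all profits are $0$ or $1$.
\end{theorem}

\begin{proof}
An instance of \textsc{3-Dimensional Matching} consists of disjoint sets $A,B,C$ of size $r$ and of $m$ triples from $A\times B\times C$.
The question is whether there are $r$ pairwise disjoint triples.
Build a graph $H$ from $A\cup B\cup C$ by adding, for each triple $t=(a,b,c)$, new vertices $u_t,v_t,w_t$ and the five edges of the paths
\[
L_t= a\,u_t\,v_t\,b \qquad\text{and}\qquad L'_t= c\,w_t\,u_t\,v_t .
\]
The shared edge $u_tv_t$ is the middle edge of $L_t$ and an end edge of $L'_t$.
The graph is bipartite, one side being $A$ together with all $v_t$ and $w_t$.
Agent $1$ has profit $1$ on the edges of the paths $L_t$, and agent $2$ has profit $1$ on the edges of the paths $L'_t$.
Let $q=m+r$.
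For each $j\ge3$, add $q$ isolated edges with profit $1$ for agent $j$.
All other profits are $0$, so only agents $1$ and $2$ matter.
The conflict graph is the line graph of $H$.

Suppose that there are $r$ disjoint triples.
For each of them, give agent $1$ the end edges of $L_t$ and agent $2$ the end edges of $L'_t$.
For every other triple, give agent $1$ the middle edge of $L_t$ and agent $2$ the middle edge of $L'_t$.
This yields two disjoint matchings, each of profit $m+r$.

Conversely, let $X_1,X_2$ be disjoint matchings of profit at least $m+r$.
Call $t$ \emph{full} if $X_1$ contains both end edges of $L_t$.
At least $r$ triples are full, and no two of them share a vertex of $A\cup B$.
So exactly $r$ are full, their end edges cover $A\cup B$, and $X_1$ contains one edge of $L_t$ for every other triple $t$.
That edge must be $u_tv_t$, because $A\cup B$ is already covered.
Likewise, $X_2$ contains both end edges $cw_t$ and $u_tv_t$ of $L'_t$ for at least $r$ triples, and no two of these share a vertex of $C$.
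They are all full, since $u_tv_t\notin X_1$.
Hence they are pairwise disjoint.
\end{proof}

\section{Pseudo-polynomial algorithms for special graph classes}

We first give one algorithm for arbitrary graphs, and then bound its number of states on each class.

\subsection{The recurrence}

\begin{definition}
An \emph{elimination tree} of $G$ is a rooted tree $T$ on $V$ such that every edge of $G$ joins a vertex to one of its ancestors. (Edges of $T$ need not be edges of $G$.)
Let $D_v$ consist of $v$ and its descendants.
If $I$ is an independent set of $G$ consisting of proper ancestors of $v$, then $N(I)\cap D_v$ is the \emph{trace} of $I$ at $v$.
\end{definition}

Every ordering of $V$ gives an elimination tree, namely the path that starts at the root and visits the vertices in this order.
We call it the \emph{path of the ordering}.
In it, $D_v$ consists of $v$ and all later vertices.

\begin{lemma}\label{lem:dp}
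Given an elimination tree of $G$ with at most $\tau$ distinct traces at each vertex, all profit profiles and an optimal partial $k$-coloring can be computed in time $\Oh\bigl(n\tau^k(n+(Q+1)^{2k})\bigr)$.
For the path of an ordering, the time is $\Oh\bigl(n\tau^k(n+(Q+1)^{k})\bigr)$.
\end{lemma}

\begin{proof}
For a vertex $v$ and a tuple $F=(F_1,\dots,F_k)$ of subsets of $V$, let $P(v,F)$ be the set of profit profiles of those partial $k$-colorings of $G[D_v]$ in which $X_j\cap F_j=\emptyset$ for all $j$.
We want $P(v,F)$ for the root $v$ and $F=(\emptyset,\dots,\emptyset)$.
Let $F^j$ arise from $F$ by adding $N(v)$ to $F_j$. Then
\begin{equation}\label{eq}
P(v,F)=\Bigl(\sum_{c}P(c,F)\Bigr)\ \cup\bigcup_{j:\,v\notin F_j}\Bigl(\{p_j(v)\,\mathbf{e}_j\}+\sum_{c}P(c,F^j)\Bigr),
\end{equation}
where $c$ ranges over the children of $v$.
Indeed, either $v$ stays unassigned, or it goes to an agent $j$ with $v\notin F_j$, whose other items must then avoid $N(v)$.
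In both cases the sets $D_c$ can be colored independently, because they partition $D_v\setminus\{v\}$ and no edge joins two of them.

The set $P(v,F)$ depends only on the \emph{state} $(v,F_1\cap D_v,\dots,F_k\cap D_v)$.
We evaluate \eqref{eq} recursively from the root and store the results, so that each state is evaluated once.
In every call $P(v,F)$, each $F_j$ equals $N(I_j)$ for an independent set $I_j$ of proper ancestors of $v$.
This holds at the root, and it is preserved because $v$ joins $I_j$ only when $v\notin N(I_j)$.
Thus each $F_j\cap D_v$ is a trace, and at most $\tau^k$ states occur at $v$.

Suppose that $v$ has $d$ children.
A state at $v$ makes at most $(k+1)d$ calls.
For each, forming the new state and looking up its $kn$ bits in a trie takes time $\Oh(n)$.
All sets arising in \eqref{eq}, including partial sums, lie in $\{0,\dots,Q\}^k$ and are kept as arrays.
We need $\Oh(1)$ unions and translations, at cost $\Oh((Q+1)^k)$ each.
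If $d\ge2$, we also need $\Oh(d)$ sums of two sets, at cost $\Oh((Q+1)^{2k})$ each.
Both time bounds follow, since the numbers $d+1$ add up to $2n-1$, and $d\le1$ on the path of an ordering.
Finally, we record with each vector one way in which it was obtained, choose a profile at the root whose smallest entry is largest, and follow the records back to a coloring.
\end{proof}

\subsection{Cocomparability graphs}

A graph is a \emph{cocomparability graph} if its complement has a transitive orientation.
Such an orientation is acyclic and can be found in time $\Oh(n^3)$~\cite[Chapter~5]{Gol}.

\begin{theorem}\label{thm:cocomp}
On cocomparability graphs, \FD{} can be solved in time $\Oh\bigl(n^{k+1}(n+(Q+1)^k)\bigr)$.
\end{theorem}

\begin{proof}
Take the path of a topological ordering of the oriented complement.
If $a<a'<x$ and $a'$ is adjacent in $G$ to neither $a$ nor $x$, then by transitivity $a$ is not adjacent to $x$.
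So the trace of a nonempty independent set is the trace of its last vertex $a'$.
Counting the empty set, there are at most $n$ traces at each vertex, and Lemma~\ref{lem:dp} applies.
\end{proof}

\subsection{Convex and biconvex bipartite graphs}

A bipartite graph is \emph{convex} if it has a bipartition $A\cup B$ and an ordering of $A$ in which every $N(b)$, $b\in B$, is an interval.
\emph{Biconvex} graphs satisfy this condition for both sides, so they are convex.
A suitable bipartition and ordering can be found in linear time by applying the consecutive ones test~\cite{BL} to both sides of each component.

\begin{theorem}\label{thm:convex}
On convex bipartite graphs, connected or not, \FD{} can be solved in time $\Oh\bigl(n^{k+1}(n+(Q+1)^k)\bigr)$.
\end{theorem}

\begin{proof}
Insert each $b\in B$ into the ordering of $A$ after its last neighbor and before the next vertex of $A$, placing isolated vertices of $B$ first.
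Take the path of this ordering, and let $I$ be an independent set of vertices preceding $v$.
No vertex of $I\cap B$ has a neighbor in $D_v$, so the trace of $I$ is empty if $I\cap A=\emptyset$.
Otherwise let $a'$ be the last vertex of $I\cap A$, and let $b\in D_v$ be adjacent to some $a\in I\cap A$.
Since $b$ comes after $a'$, the interval $N(b)$ ends at $a'$ or later.
It also contains $a\le a'$, and so it contains $a'$.
Hence the trace of $I$ is the trace of $\{a'\}$.
Again there are at most $n$ traces at each vertex, and Lemma~\ref{lem:dp} applies.
\end{proof}

\subsection{Chordal graphs}

A graph is \emph{chordal} if it has no induced cycle of length at least four.
In linear time, the vertices of a chordal graph can be ordered so that the earlier neighbors of each vertex form a clique~\cite{RTL}.

\begin{lemma}\label{lem:tree}
Given a chordal graph $H$ on $V$ containing all edges of $G$, one can find in time $\Oh(n^2)$ an elimination tree of $G$ with the following property.
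For every $v$ there is a clique $K_v$ of $H$ such that the trace of any set $I$ at $v$ depends only on $I\cap K_v$.
\end{lemma}

\begin{proof}
Order $H$ as above, let $v_1$ be the first vertex, and let $K_x$ be the clique of earlier neighbors of $x$ in $H$.
Let the parent of $x\neq v_1$ be the last vertex of $K_x$, or $v_1$ if $K_x=\emptyset$.
Parents precede their children, so this is a tree rooted at $v_1$.
If $u$ is the parent of $x$, then $K_x\subseteq K_u\cup\{u\}$, because $K_x$ is a clique.
Repeating this along the tree from a vertex $x\in D_v$ up to $v$, we get
\[
K_x\subseteq K_v\cup\{y\in D_v: y\text{ is an ancestor of }x\}.
\]
For $v=v_1$ we have $K_v=\emptyset$, so all earlier neighbors of $x$ are ancestors of $x$, and the tree is an elimination tree.
For general $v$, a proper ancestor of $v$ with a neighbor $x\in D_v$ lies in $K_x\setminus D_v$, and hence in $K_v$.
Therefore $N(I)\cap D_v=N(I\cap K_v)\cap D_v$ for every set $I$ of proper ancestors of $v$.
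\end{proof}

\begin{theorem}\label{thm:chordal}
On chordal graphs, \FD{} can be solved in time $\Oh\bigl(n^{k+1}(n+(Q+1)^{2k})\bigr)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:tree} with $H=G$.
An independent set of proper ancestors of $v$ meets $K_v$ in at most one vertex, which is not $v$.
So Lemma~\ref{lem:dp} applies with $\tau=n$.
\end{proof}

\subsection{Graphs with bounded treewidth}

For fixed $\ell$, a tree decomposition of width at most $4\ell+4$ of a graph of treewidth at most $\ell$ can be found in time $\Oh(n^2)$~\cite[Section~7.6]{Cygan}.
Turning every bag of a tree decomposition into a clique gives a chordal graph in which every clique lies in a bag~\cite[Chapter~12]{Diestel}.

\begin{theorem}\label{thm:tw}
For fixed $\ell$, on graphs of treewidth at most $\ell$, \FD{} can be solved in time $\Oh\bigl(n(n+(Q+1)^{2k})\bigr)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:tree} with the chordal graph just described.
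Each $K_v$ has at most $4\ell+5$ vertices, so Lemma~\ref{lem:dp} applies with the constant $\tau=2^{4\ell+5}$.
\end{proof}

\section{Approximation}

Let $z^*$ be the optimal satisfaction level.
An FPTAS finds, for any $\eps>0$, a partial $k$-coloring of level at least $z^*/(1+\eps)$, in time polynomial in the input length and $1/\eps$.

\begin{theorem}\label{thm:fptas}
\FD{} has an FPTAS on every graph class on which it can be solved in time polynomial in $n$ and $Q$.
In particular, it has one on cocomparability graphs, convex and biconvex bipartite graphs, chordal graphs, and graphs of bounded treewidth.
\end{theorem}

\begin{proof}
We may assume $Q\ge1$. For each $t\in\{1,2,4,\dots,2^{\lceil\log_2Q\rceil}\}$, put
\[
\delta=\frac{\eps t}{2n(1+\eps)},\qquad p'_j(v)=\left\lfloor\frac{\min\{p_j(v),t\}}{\delta}\right\rfloor ,
\]
and solve the instance $(G,p'_1,\dots,p'_k)$ exactly.
Return the best of the colorings found, measured by the original profits.
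As $p'_j(V)\le nt/\delta=2n^2(1+1/\eps)$, the total time is polynomial in $n$, $\log Q$, and $1/\eps$.

If $z^*=0$, there is nothing to prove.
Otherwise consider the value $t$ with $z^*\le t<2z^*$, and let $(Y_1,\dots,Y_k)$ be the coloring found for it.
Let $(X_1,\dots,X_k)$ be optimal for the original profits.
Capping the profits at $t$ leaves each $X_j$ with value at least $\min\{p_j(X_j),t\}\ge z^*$, and rounding loses at most $\delta$ per item.
Hence
\[
\min_j p_j(Y_j)\ \ge\ \delta\min_j p'_j(Y_j)\ \ge\ \delta\min_j p'_j(X_j)\ \ge\ z^*-n\delta\ \ge\ \frac{z^*}{1+\eps}.\qedhere
\]
\end{proof}

\section{Conclusions}

All the tractable cases of~\cite{CKM} come from one property: the conflict graph has an efficiently computable elimination tree with polynomially many traces at each vertex.
Other cases can be handled by checking this property alone.
For example, given a tree decomposition whose bags have independence number at most $\alpha$, the proof of Theorem~\ref{thm:tw} gives $|I\cap K_v|\le\alpha$ and so $\tau\le(n+1)^\alpha$.
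This recovers the tractability result of~\cite{CKM2} for such decompositions.
We do not settle the cases of chordal bipartite and planar bipartite conflict graphs, which were posed in~\cite{CKM}.

\end{document}
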